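# A short proof of the pair theorem for non-valuational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Yehuda, Hasson and Peterzil studied the pair formed by a weakly o-minimal non-valuational structure $M$ and its o-minimal completion. They proved that its theory depends only on $\operatorname{Th}(M)$, is near model complete, induces no new structure on $M$, and defines no new open sets. We give a short proof of their theorem, including its control of parameters. We use only Wencel's existence theorem for the completion and textbook model theory. No argument with strong cells and no result about dense pairs is needed.

## 1. Introduction

### The theorem

"Definable" allows parameters, and "interval" means nonempty open interval. If $P\subseteq R$, the *trace* of $Y\subseteq R^n$ on $P$ is $Y\cap P^n$.

Let $M$ be an $L$-structure expanding a nontrivial ordered group. It is *non-valuational* if every definable subset of $M$ is a finite union of convex sets, and its only definable convex subgroups are $0$ and $M$. A *cut* is a nonempty, proper, downward closed subset of $M$ with no maximum. Let $\overline M$ be the set of definable cuts, ordered by inclusion, and identify $a\in M$ with $(-\infty,a)$.

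**Fact** (Wencel [W1, W2]). *If $M$ is non-valuational, then $\overline M$ is an ordered abelian group with $M$ as a dense subgroup. It has an o-minimal expansion $W$ such that the traces on $M$ of the $W$-definable sets are exactly the $M$-definable sets.*

This is also the starting point of [BHP]; see Fact 2.4 there, and [EHK, Fact 3.3]. In this form it gives no control of parameters, and it says nothing about the theory of the pair.

Let $L^*$ consist of $<,+,0$ and a predicate for each $L$-formula $\varphi(x_1,\dots,x_n)$. Let $M^*$ be the $L^*$-structure on $\overline M$ in which this predicate is the closure of $\varphi(M)$ in $\overline M^n$. This is the structure $\mathcal M^*_\emptyset$ of [BHP]. Put $L^P=L^*\cup\{P\}$ and $M^P=(M^*,M)$.

Lemma 2 will show that $M^*$ is o-minimal, and that the $L$-structure on $M$ is defined by traces of $L^*$-formulas. In any pair $(R,P)\equiv M^P$, the same formulas make $P$ a model of $\operatorname{Th}(M)$.

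The notations $\operatorname{dcl}$, $\operatorname{rk}$ (the rank of $\operatorname{dcl}$) and $\operatorname{tp}$ always refer to the o-minimal structure, as does independence. A set $B\subseteq R$ is *free* if $\operatorname{rk}(b/B\cap P)=\operatorname{rk}(b/P)$ for every finite tuple $b$ from $B$. Every subset of $P$ is free, and so is $R$.

**Theorem.** *Let $M$ be non-valuational, and let $(R,P)$ be any model of $\operatorname{Th}(M^P)$.*

1. *If $N\equiv M$, then $N^P\equiv M^P$.*
2. *Every $\emptyset$-definable set of $(R,P)$ is a Boolean combination of sets defined by formulas*
$$\exists x_1\cdots\exists x_k\,\Big(\bigwedge_i P(x_i)\wedge\varphi(x,y)\Big),\qquad \varphi\text{ an }L^*\text{-formula}. \tag{$*$}$$
3. *If $X\subseteq P^n$ is definable in $(R,P)$ over a free set $B$, then $X$ is the trace of a set that is $B$-definable in $R$. If $B\subseteq P$, then $X$ is $B$-definable in the weakly o-minimal $L$-structure $P$.*
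4. *Every open subset of $R^n$ definable in $(R,P)$ over a free set $B$ is $B$-definable in $R$. In particular, taking $B=R$, the pair has o-minimal open core.*

### Previous work

This is the main theorem of Bar-Yehuda, Hasson and Peterzil [BHP, Theorem 2], with the refinements in their Theorems 5.12 and 5.14. It parallels van den Dries's results on dense pairs [D1]. There is a general open core criterion of Boxall and Hieronymi [BH]. There is also a general framework for pairs due to Block Gorman, Hieronymi and Kaplan [BHK], which takes density and codensity as hypotheses. I know of no proof of the theorem other than that of [BHP].

That proof first develops the theory of $M^*$ by inductions on strong cells. It then treats separately the *tight* structures, in which finitely many definable families contain all definable cuts. For the other structures it runs a back-and-forth on free pairs of substructures. The step that leaves $\operatorname{dcl}(P)$ rests on van den Dries's result that no interval is small in a dense pair [D1, Lemma 4.1].

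### What is new

The contribution is the proof, which makes three simplifications.

- **A translation argument replaces the theory of dense pairs** (Lemma 3). If one definable family of cuts covers an interval, its translates cover $\overline M$. This dichotomy is all the back-and-forth needs, and the tight case requires no separate proof.
- **One formula for closures does the topological work** (Lemma 1). It lets us dispense with strong cells. It also makes (4) an immediate consequence of (3), without passing through definable completeness or definable continuous functions.
- **The back-and-forth extends finite tuples** (Lemma 4). No freeness of generated substructures has to be checked. Weakly o-minimal types and quantifier elimination for $M^*$ are not used.

Several ideas are borrowed. The three-case pattern of Lemma 4 is that of [D1] and [BHP]. The use of automorphisms in Lemma 2 comes from [BHP, §3]. Lemma 1 combines the density argument of [EHK, Lemma 3.1] with the distance function used in [BHP, Theorem 5.14], following [BH].

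Sections 2–4 contain the whole proof. Section 5 recovers two further results of [BHP] and is not needed for the theorem.

### Standard facts

We use the following properties of an o-minimal expansion of an ordered group [D2, PS].

- **(O1)** If $Y$ is definable, every open box contains an open box that is contained in $Y$ or disjoint from $Y$.
- **(O2)** If $Y\neq\emptyset$ is definable, then $\partial Y=\operatorname{cl}Y\setminus Y$ has smaller dimension than $Y$.
- **(O3)** $\operatorname{dcl}$ is a pregeometry. If $c\notin\operatorname{dcl}(A)$, every $A$-definable subset of the line containing $c$ contains an interval.
- **(O4)** A definably closed set containing a nonzero element is an elementary substructure.

Definable functions are made total by assigning the value $0$ elsewhere.

## 2. The completion

Let $R$ be an o-minimal expansion of an ordered group, and let $P\subseteq R$ be dense. Write $|x|=\max_i|x_i|$. For an arbitrary set $X\subseteq R^n$, define the open set
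$$U(X)=\{(y,r)\in R^{n+1}: |y-x|<r\text{ for some }x\in X\}.$$

**Lemma 1.** *If $Y$ is definable in $R$ and has the same trace on $P$ as $U(X)$, then*
$$\operatorname{cl}X=\{y:(y,0)\in\operatorname{cl}\operatorname{int}Y\}.$$
*Hence $\operatorname{cl}X$ is definable in $R$ over the same parameters as $Y$.*

*Proof.* By the triangle inequality, $y\in\operatorname{cl}X$ if and only if $(y,0)\in\operatorname{cl}U(X)$. So it suffices to show that $\operatorname{cl}U(X)=\operatorname{cl}\operatorname{int}Y$.

The trace of $\operatorname{int}Y$ is dense in $\operatorname{int}Y$ and lies in $U(X)$. Thus $\operatorname{int}Y\subseteq\operatorname{cl}U(X)$. Conversely, every open box inside $U(X)$ meets $P^{n+1}$, and hence meets $Y$. By (O1), every such box contains an open box inside $Y$. Thus $U(X)\subseteq\operatorname{cl}\operatorname{int}Y$. ∎

Fix the complete theory $T$ of a non-valuational structure. All models of $T$ are non-valuational. Indeed, by the Fact, a definable family of subsets of the line is the trace of an o-minimal family, so its members have boundedly many convex components. These bounds, and the absence of proper nontrivial definable convex subgroups, are part of $T$.

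As usual, we regard the models of $T$ under discussion as small elementary substructures of a monster model $\mathbb M$. Recall that a definable set invariant under $\operatorname{Aut}(\mathbb M/A)$, with $A$ small, is $A$-definable.

**Lemma 2.** *Let $M\models T$.*

- **(a)** *$M^*$ is o-minimal and $M^*\preceq\mathbb M^*$. So $T^*=\operatorname{Th}(M^*)$ depends only on $T$.*
- **(b)** *The $\emptyset$-definable sets of $M$ are exactly the traces of the $\emptyset$-definable sets of $M^*$. Formulas can be translated in both directions independently of $M$.*
- **(c)** *$\overline M=\operatorname{dcl}(M)$ in $M^*$.*

*Proof.* (a) If $X\subseteq M^n$ is $M$-definable, so is the trace of $U(X)$. By the Fact and Lemma 1, $\operatorname{cl}X$ is $W$-definable. Thus $M^*$ is a reduct of $W$. It is therefore o-minimal, and the traces of its definable sets are $M$-definable. The same applies to $\mathbb M$.

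Send each cut $\psi(M,a)$ to $\psi(\mathbb M,a)$. This embeds $M^*$ in $\mathbb M^*$, because an atomic statement about given cuts is a first-order statement about the parameters defining them. For example, $c\in\operatorname{cl}X$ says that every open box with vertices in $M$ that contains $c$ meets $X$.

Automorphisms of $\mathbb M$ act on cuts, preserving addition and order, and hence closures. So they act as automorphisms of $\mathbb M^*$. The cuts fixed by $\operatorname{Aut}(\mathbb M/M)$ are those definable over $M$, that is, the elements of $\overline M$. The fixed set of a group of automorphisms is definably closed, so (O4) gives $M^*\preceq\mathbb M^*$.

(b) By (a), a translation valid in $\mathbb M$ is valid in every $M$, so we work in $\mathbb M$. The trace of a $\emptyset$-definable set of $\mathbb M^*$ is definable and invariant under $\operatorname{Aut}(\mathbb M)$. Hence it is $\emptyset$-definable.

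Conversely, let $X\subseteq\mathbb M^n$ be $\emptyset$-definable. By the Fact for $\mathbb M$, it is the trace of a $W$-definable set $Y$. We use induction on $\dim Y$, the case $Y=\emptyset$ being trivial. The set
$$X'=(\operatorname{cl}X\cap\mathbb M^n)\setminus X$$
is $\emptyset$-definable in $\mathbb M$ and contained in $\partial Y$. By the Fact, it is the trace of a $W$-definable subset of $\partial Y$. By (O2) and induction, it is the trace of a $\emptyset$-definable set $Z$ of $\mathbb M^*$. Then $X$ is the trace of $\operatorname{cl}X\setminus Z$.

(c) By (b), a cut $c\in\overline M$ is the trace of a set $Y$ definable in $M^*$ over $M$. By density and o-minimality, $Y$ differs from $(-\infty,c)$ by a finite set. So $c=\sup\operatorname{int}Y\in\operatorname{dcl}(M)$. ∎

## 3. The dichotomy and the back-and-forth

Let $R\models T^*$ and let $P$ be a dense subgroup. A subset of $R$ is *small* if it is contained in $f(P^k)$ for some $R$-definable $f:R^k\to R$. A finite union of small sets is small: given $f_1$ and $f_2$, let $f(x,y,t)$ be $f_1(x)$ if $t=0$, and $f_2(y)$ otherwise.

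Call $T$ *tight* if there is a function $g$, $\emptyset$-definable in $T^*$, such that $g(M^k)=\overline M$ for every $M\models T$.

**Lemma 3.** *If an interval is small in $M^P$ for some $M\models T$, then $T$ is tight.*

*Proof.* Suppose the interval $I$ is contained in $f(M^l)$. By Lemma 2(c), $f(x)=F(x,m)$ with $F$ a $\emptyset$-definable function and $m$ a tuple from $M$. Put
$$g(x,z,t)=F(x,z)+t,$$
and let $k$ be its number of variables. Then $g(M^k)\supseteq I+M$, and $I+M=\overline M$ because $M$ is dense.

Let the $L$-formula $\theta(y,w)$ translate $y<g(w)$. The equality $g(M^k)=\overline M$ says that, for each $L$-formula $\psi(y,z)$, every cut of the form $\psi(M,a)$ equals $\theta(M,b)$ for some $b$. This is a set of $L$-sentences, so it holds in every model of $T$. ∎

For each $\emptyset$-definable function $f$ of $T^*$, translate $y=f(x)$ into $L$, apply $\exists y$, and translate back. (A sentence is translated by its truth value.) Call the resulting $L^*$-formula $\delta_f(x)$. By Lemmas 2 and 3, every $M^P$ with $M\models T$ satisfies the following first-order theory $\Sigma$ of pairs $(R,P)$.

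- **(A1)** $R\models T^*$, and $P$ is a dense subgroup.
- **(A2)** For each $\emptyset$-definable $f$ and all tuples $x$ from $P$: $\ f(x)\in P\leftrightarrow\delta_f(x)$.
- **(A3)** If $T$ is tight, $R=g(P^k)$ for a fixed $g$ witnessing tightness. Otherwise, no interval is small.

A *frame* in $(R,P)$ is a pair $(a,p)$ of finite, possibly empty, tuples, with $a$ independent over $P$ and $p$ from $P$. Frames $(a,p)$ and $(a',p')$ *match* if their corresponding tuples have equal lengths and $\operatorname{tp}(a,p)=\operatorname{tp}(a',p')$.

**Lemma 4.** *Matching frames in models $(R,P)$ and $(R',P')$ of $\Sigma$ have the same $L^P$-type.*

*Proof.* Being a frame is expressed by a set of $L^P$-formulas, so we may assume both pairs are $\omega$-saturated. Each match induces an $L^*$-elementary bijection
$$\sigma:\operatorname{dcl}(a,p)\to\operatorname{dcl}(a',p').$$
We show that these maps form a back-and-forth system of partial $L^P$-isomorphisms. By symmetry, we need only check one direction.

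*Preservation of $P$.* Let $c\in P\cap\operatorname{dcl}(a,p)$. Since $a$ is independent over $P$, we have $\operatorname{rk}(a/pc)=\operatorname{rk}(a/p)$. Additivity of rank gives $\operatorname{rk}(c/p)=\operatorname{rk}(c/ap)=0$. So $c=f(p)$ for some $\emptyset$-definable $f$. By (A2), $\delta_f(p)$ holds. Hence $\delta_f(p')$ holds, and $\sigma(c)=f(p')\in P'$.

*Extension.* Let $c\in R\setminus\operatorname{dcl}(a,p)$, and let $q$ be the image of $\operatorname{tp}(c/ap)$ under $\sigma$. By (O3), each formula of $q$ holds on an interval.

- Suppose $c\in P$. By density and saturation, $q$ has a realization $c'\in P'$. Then $(a,pc)$ and $(a',p'c')$ are matching frames.
- Suppose $c\in\operatorname{dcl}(aP)$. Then $c$ is definable over $a$ and finitely many elements of $P$. Add those not already in the domain one at a time, using the first case.
- Suppose $c\notin\operatorname{dcl}(aP)$. By (A3), $T$ is not tight, so no finite union of small sets covers an interval of $R'$. By saturation, $q$ has a realization $c'$ outside all sets $f(a',(P')^k)$ with $f$ $\emptyset$-definable. Thus $c'\notin\operatorname{dcl}(a'P')$, and $(ac,p)$ and $(a'c',p')$ are matching frames.

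In each case the new map extends $\sigma$ and has $c$ in its domain. ∎

## 4. Proof of the theorem

**(1)** Since $T^*$ is complete, the empty frames in any two models of $\Sigma$ match. By Lemma 4, $\Sigma$ is complete. Both $M^P$ and $N^P$ satisfy it.

**(2)** We may assume $(R,P)$ is $\omega$-saturated. By compactness, it suffices to show that tuples $b,b'$ satisfying the same formulas $(*)$ have the same $L^P$-type.

Let $a$ be a maximal subtuple of $b$ independent over $P$. Then $b=h(a,p)$ for some tuple $p$ from $P$ and some map $h$ that is $\emptyset$-definable in $R$. For each $\varphi(x,y)\in\operatorname{tp}(p,b)$, the formula $(*)$ holds of $b$, and hence of $b'$. Saturation gives $p'$ from $P$ with $\operatorname{tp}(p',b')=\operatorname{tp}(p,b)$.

The subtuple $a'$ of $b'$ corresponding to $a$ is independent over $P$, since a dependence would be witnessed by a formula $(*)$. So $(a,p)$ and $(a',p')$ are matching frames. As $b'=h(a',p')$, Lemma 4 gives the claim.

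**(3)** Let $X$ be defined over a finite tuple $b$ from $B$, and let $a$ be a maximal subtuple of $b$ independent over $P$. By freeness, $a$ is also a basis of $b$ over $B\cap P$. So $b$ lies in $\operatorname{dcl}(a,p)$ for some tuple $p$ from $B\cap P$, and $X$ is definable over the frame $(a,p)$.

Work in an $\omega$-saturated elementary extension. If $u,v\in P^n$ and $\operatorname{tp}(u/ap)=\operatorname{tp}(v/ap)$, then $(a,pu)$ and $(a,pv)$ are matching frames. By Lemma 4, $u\in X$ if and only if $v\in X$. By compactness, $X$ is the trace of an $L^*$-formula over $(a,p)$, and this also holds in the original pair.

If $B\subseteq P$, then $a$ is empty. The translations of Lemma 2(b) are part of $\operatorname{Th}(M^P)$, so they turn this formula into an $L$-formula over $p$.

**(4)** Let $X$ be the complement of the given open set. The trace of $U(X)$ is definable in the pair over $B$. By (3), it is the trace of a set that is $B$-definable in $R$. By Lemma 1, $X=\operatorname{cl}X$ is $B$-definable in $R$, and so is its complement. ∎

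## 5. Two complements

The first complement, together with Lemma 2(a) and its proof, gives [BHP, Theorem 1].

**Proposition 5.** *$M^*$ and $W$ have the same definable sets, and $T^*$ eliminates quantifiers.*

*Proof.* By (O2) and the identity $Y=\operatorname{cl}Y\setminus\partial Y$, every set definable in $W$ or $M^*$ is a Boolean combination of closed sets definable there over the same parameters. So let $C$ be closed, and let $X$ be the trace of $U(C)$ on $M$.

If $C$ is $W$-definable, then $X$ is $M$-definable. By Lemma 2(b), it is the trace of an $M^*$-definable set. By Lemma 1, $C$ is $M^*$-definable.

If $C$ is $\emptyset$-definable in $M^*$, then $X$ is $\emptyset$-definable in $M$. Since $X$ is dense in $U(C)$, the atomic formula $(y,0)\in\operatorname{cl}X$ defines $C$. ∎

In [BHP], part (1) is deduced from the completeness of a theory $T^d$. Its models are the pairs $(R,M)$ with the following properties.

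- $R\models T^*$ and $M\models T$.
- $M$ is a dense substructure of $R$, where $M$ carries the $L^*$-structure inherited from $M^*$.
- Every definable cut of $M$ has a supremum in $R$.
- If $T$ is tight, every element of $R$ realizes a definable cut.

Their notion of tightness agrees with ours. A function $g$ as in Section 3 gives one family containing all definable cuts. Conversely, the proof of Lemma 2(c) shows that each definable family of cuts is small. So if finitely many families cover $\overline M$, Lemma 3 applies.

The completeness of $T^d$ can also be proved without dense pairs.

**Proposition 6.** *$T^d$ implies $\Sigma$, and is therefore complete.*

*Proof.* Let $(R,M)\models T^d$. By quantifier elimination and Lemma 2(c), the inclusion of $M$ extends to an elementary embedding $M^*\to R$ with image $\operatorname{dcl}(M)$. Identify $\overline M$ with this image. Axioms (A1) and (A2) follow. If $T$ is tight, density and the last axiom of $T^d$ give $R=\overline M$, so (A3) holds.

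It remains to show that $T$ is tight whenever an interval of $R$ is small. Take a basis $b$ over $M$ of the parameters involved, and translate as in Lemma 3. This gives $R=F(M^k,b)$ with $F$ $\emptyset$-definable. If $b$ is empty, then $\overline M$ is small in $M^P$ and Lemma 3 applies.

Otherwise, let $V(x)$ be the set of $c$ for which $\{z:F(x,z)=c\}$ has nonempty interior. By the o-minimal fibre dimension formula and uniform finiteness [D2], the sets $V(x)$ are finite and of bounded size. So there are $\emptyset$-definable functions $g_1,\dots,g_s$ with $V(x)\subseteq\{g_1(x),\dots,g_s(x)\}$ for all $x$.

Given $c\in\overline M$, write $c=F(p,b)$ with $p\in M^k$. The set $\{z:F(p,z)=c\}$ is definable over $M$ and contains the independent tuple $b$, so it has nonempty interior. Hence $c\in V(p)$. Thus $\overline M=\bigcup_i g_i(M^k)$ is small in $M^P$, and $T$ is tight by Lemma 3. ∎
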